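\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title[Comparison by division with remainder]{Dynamical comparison and almost
unperforation by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ara, B\"onicke, Bosa
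and Li that dynamical comparison for a minimal ample groupoid is equivalent to
almost unperforation of its type semigroup. The main step is to represent two
types by functions on one small compact open set and to divide these functions
by an integer, with remainder. This replaces both the infinite matching
procedure and the theory of refinement monoids on which earlier proofs rely.
No countability assumption is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The type semigroup $S(G)$ of an ample groupoid $G$, defined in \cite{BL,RS},
records finite families of compact open subsets of the unit space up to
equidecomposition. Dynamical comparison, studied by Kerr \cite{Kerr} for group
actions, says that invariant measures detect when one compact open set can be
cut up and moved into another. Following work of Kerr \cite{Kerr} and Ma
\cite{Ma} on actions, Ara, B\"onicke, Bosa and Li showed that for minimal
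second countable groupoids this property can be read off from $S(G)$
\cite[Theorem~A]{ABBL}. The purpose of this note is to give a simpler proof of
their theorem, in the following form.

\begin{thmx}\label{Thm:A}
For a minimal ample groupoid $G$, the following are equivalent:
\begin{enumerate}
\item $G$ has dynamical comparison;
\item $S(G)$ is almost unperforated.
\end{enumerate}
\end{thmx}

Here $G$ need not be second countable or $\sigma$-compact, and its unit space
need not be compact. In particular, the theorem covers every minimal action of
a discrete group on a totally disconnected locally compact Hausdorff space.
Writing $\mathcal R_m$ for the full equivalence relation on $m$ points, we
also recover the stability result \cite[Proposition~2.10]{ABBL} in this
generality.

\begin{corx}\label{Cor:B}
If a minimal ample groupoid $G$ has dynamical comparison, then so does
$G\times\mathcal R_m$ for every $m\geq1$.
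\end{corx}

The difficulty in Theorem~\ref{Thm:A} lies in (1)$\Rightarrow$(2): comparison
speaks only about sets, while a general type may be far too large to be
represented by a set. We know of two earlier ways around this. In \cite{ABBL}
one runs an infinite greedy matching along a countable cover of
$G\times\mathcal R_m$ by bisections. Ergodic measures show that the unmatched
part is null in the limit, Dini's theorem makes it uniformly small at a finite
stage, and comparison disposes of what is left. Non-compact unit spaces are
then reached through Morita invariance. Melleray's account for actions on
possibly non-metrizable spaces \cite[Section~2.4]{Mel} uses the same matching,
which he traces to Downarowicz and Zhang \cite{DZ}. The second way is to invoke
the theorem that a simple conical refinement monoid with weak comparability is
almost unperforated; see \cite{AGPT}, \cite[Proposition~1.6.8]{Weh} and
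\cite[Proposition~2.20]{Mel}. That route needs no countability either, but it
moves the work into the monoid theorem. It is the one taken in the recent
papers \cite{ET,GL,LMW}. (The introduction of \cite{BP} also points to work of
Kwa\'sniewski, Prasad, Thiel and Wu on the equivalence, which we have not
seen.)

Our argument shrinks the two types until they are represented by sets. By
minimality, types $x$ and $y$ are represented by integer-valued functions $f$
and $g$ supported in any prescribed non-empty compact open set $U$. Put
\[
p=\lceil f/N\rceil,\qquad q=\lfloor g/N\rfloor .
\]
If $N$ is large, then $q$ is small enough to be equivalent to a set. The
rounding errors live on $U$, which we may choose after $N$, so a gap in measure
between $x$ and $y$ survives as a gap between $p$ and $q$. Comparison now gives
$[p]\leq[q]$, and hence $x\leq N[p]\leq N[q]\leq y$.

Several ingredients have precedents. Approximate divisibility is well known for
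simple refinement monoids \cite{AGPT,PR}, and its use in proving comparison
results is familiar from $\mathrm C^*$-algebras \cite{Ror}. The elementary
Lemma~\ref{Lem:Packing} is a variant of \cite[Lemma~2.9]{ABBL}. Our
contribution is the observation that pointwise rounding, together with that
lemma, proves (1)$\Rightarrow$(2) outright. The implication
(2)$\Rightarrow$(1) is the usual Hahn--Banach argument of Goodearl--Handelman
and R\o rdam; see \cite{GH,Ror}, \cite[Proposition~2.1]{OPR} and
\cite[Proposition~2.11]{Mel}. We carry it out directly on continuous functions,
which spares us from extending states to measures. The only substantial results
we use without proof are the Hahn--Banach theorem and the Riesz representation
theorem.

The note is organized as follows. Section~\ref{sec:Prelim} fixes the
definitions and records two immediate consequences of minimality.
Section~\ref{sec:Comparison} contains the proofs of Theorem~\ref{Thm:A} and
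Corollary~\ref{Cor:B}.

\section{Preliminaries on minimal ample groupoids}\label{sec:Prelim}

An \emph{ample} groupoid is a locally compact Hausdorff \'etale groupoid whose
unit space is totally disconnected. Its topology has a basis of compact open
bisections. Cutting such a bisection down to a compact open subset of its
source gives another one. \textbf{From now on $G$ is an ample groupoid with
unit space $X$ and range and source maps $r,s$. We assume that $G$ is minimal,
that is, every orbit meets every non-empty open subset of $X$.}

\subsection{The type semigroup}

Let $C_c(X,\Z)^+$ be the monoid of compactly supported continuous functions
from $X$ to $\{0,1,2,\dots\}$. Its elements are the finite sums of indicator
functions of compact open sets.

\begin{defi}[\cite{BL,RS}]
For $f,g\in C_c(X,\Z)^+$, write $f\sim g$ if $f=\sum_i1_{s(V_i)}$ and
$g=\sum_i1_{r(V_i)}$ for some finite family of compact open bisections $V_i$.
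The \emph{type semigroup} $S(G)$ is the quotient of $C_c(X,\Z)^+$ by this
congruence, preordered by setting $x\leq y$ if $x+z=y$ for some $z$. It is
\emph{almost unperforated} if $(n+1)x\leq ny$ implies $x\leq y$, for all
$x,y\in S(G)$ and $n\in\N$.
\end{defi}

We write $[f]$ for the class of $f$ and abbreviate $[1_A]$ to $[A]$. A
pointwise inequality $f\leq g$ implies $[f]\leq[g]$, and $[f]=0$ only for
$f=0$.

For compact open $A,B\subseteq X$, write $A\precsim B$ if there are finitely
many compact open bisections whose sources partition $A$ and whose ranges are
disjoint subsets of $B$. Then $[A]=[C]$ for a compact open $C\subseteq B$, so
$[A]\leq[B]$. Conversely, $[A]\leq[B]$ implies $A\precsim B$. Indeed, if
$1_A+h=\sum_i1_{s(V_i)}$ with $h\geq0$ and $1_B=\sum_i1_{r(V_i)}$, then the
ranges partition $B$, and the sources cover $A$ and can be cut down to a
partition of $A$.

\begin{lem}\label{Lem:Minimal}
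Let $U\subseteq X$ be a non-empty compact open set.
\begin{enumerate}
\item Every $x\in S(G)$ is represented by a function supported in $U$. In
particular, $x\leq m[U]$ for some $m\in\N$.
\item If $X$ has no isolated points, then for every $k\in\N$ there is a
non-empty compact open set $U'$ with $k[U']\leq[U]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to treat $x=[A]$. By minimality, $A$ is covered by the sources
of compact open bisections with range in $U$. Keep finitely many of these, and
cut them down to bisections $V_i$ whose sources partition $A$. Then
$1_A\sim\sum_i1_{r(V_i)}$.

(2) Choose disjoint non-empty open sets $U_1,U_2\subseteq U$. By minimality
there is a non-empty compact open bisection $V$ with $s(V)\subseteq U_1$ and
$r(V)\subseteq U_2$. Thus $2[s(V)]\leq[U]$. Now iterate.
\end{proof}

\subsection{Invariant measures}

A positive Borel measure $\mu$ on $X$ is \emph{invariant} if
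$\mu(s(V))=\mu(r(V))$ for all open bisections $V$. In that case
$\mu(f):=\int f\,d\mu$ depends only on $[f]$, and so $\mu$ defines an additive,
order preserving map $S(G)\to[0,\infty]$. By Lemma~\ref{Lem:Minimal}(1), if
$0<\mu(B)<\infty$ for one non-empty compact open set $B$, then the same holds
for all of them, and $\mu$ is finite on $S(G)$. Let $\M$ be the set of
invariant measures with this property. It may be empty.

\begin{defi}
The minimal groupoid $G$ has \emph{dynamical comparison} if $A\precsim B$ for
all non-empty compact open sets $A,B\subseteq X$ such that $\mu(A)<\mu(B)$ for
every $\mu\in\M$.
\end{defi}

This is \cite[Definition~2.1]{ABBL}. The further condition $A\subseteq r(GB)$
imposed there is automatic by minimality.

\section{Dynamical comparison and almost unperforation}\label{sec:Comparison}

\subsection{Division with remainder}

We first note that comparison lets us pack a type into any set of larger
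measure, one summand at a time.

\begin{lem}\label{Lem:Packing}
Suppose that $G$ has dynamical comparison and that $\M\neq\emptyset$. Let
$x\in S(G)$, and let $B\subseteq X$ be a compact open set with $\mu(x)<\mu(B)$
for all $\mu\in\M$. Then $x=[C]$ for some compact open $C\subseteq B$.
\end{lem}

\begin{proof}
Write $x=[A_1]+\dots+[A_m]$ with each $A_i$ non-empty, and induct on $m$. For
$m=0$ take $C=\emptyset$. For $m\geq1$, the induction hypothesis gives
$C'\subseteq B$ with $x=[C']+[A_m]$. Then $\mu(A_m)<\mu(B\setminus C')$ for all
$\mu\in\M$; in particular $B\setminus C'\neq\emptyset$. By comparison,
$[A_m]=[C'']$ for a compact open $C''\subseteq B\setminus C'$. Take
$C=C'\cup C''$.
\end{proof}

We come to the main step.

\begin{prop}\label{Prop:Main}
If $G$ has dynamical comparison, then $S(G)$ is almost unperforated.
\end{prop}

\begin{proof}
Let $(n+1)x\leq ny$. If $y=0$, then $x=0$. So assume $y\neq0$, and fix a
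non-empty compact open set $K$ with $[K]\leq y$.

There are two degenerate cases. If $X$ has an isolated point $u$, then $X$ is a
single discrete orbit and the counting measure $\mu$ is invariant. By
Lemma~\ref{Lem:Minimal}(1), $x=\mu(x)[\{u\}]$ and $y=\mu(y)[\{u\}]$, and
$\mu(x)\leq\mu(y)$ gives $x\leq y$. If $X$ has no isolated points and
$\M=\emptyset$, write $x=[A_1]+\dots+[A_m]$ and choose $U\neq\emptyset$ with
$m[U]\leq[K]$. Comparison gives $[A_i]\leq[U]$ for all $i$, so
$x\leq m[U]\leq y$.

Now suppose that $X$ has no isolated points and $\M\neq\emptyset$. By
Lemma~\ref{Lem:Minimal} we can choose first an integer $N\geq2$, and then a
non-empty compact open set $U$, such that
\[
y\leq(N-1)[K]\qquad\text{and}\qquad 2N(n+1)[U]\leq[K].
\]
By the same lemma, $x=[f]$ and $y=[g]$ with $f$ and $g$ supported in $U$. The
functions $p=\lceil f/N\rceil$ and $q=\lfloor g/N\rfloor$ belong to
$C_c(X,\Z)^+$ and satisfy
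\begin{equation}\label{eq:round}
f\leq Np\leq f+(N-1)1_U,\qquad g-(N-1)1_U\leq Nq\leq g.
\end{equation}

Let $\mu\in\M$. From $(n+1)x\leq ny$ we get
\[
\mu(y)-\mu(x)\geq\frac{\mu(y)}{n+1}\geq\frac{\mu(K)}{n+1}\geq2N\mu(U).
\]
Since $\mu(U)>0$, it follows from \eqref{eq:round} that
\[
N\mu(p)\leq\mu(x)+(N-1)\mu(U)<\mu(y)-(N-1)\mu(U)\leq N\mu(q).
\]
Also $N\mu(q)\leq\mu(y)<N\mu(K)$. Thus
\[
\mu(p)<\mu(q)<\mu(K)\qquad\text{for all }\mu\in\M.
\]
Applying Lemma~\ref{Lem:Packing} twice, we find compact open sets
$B\subseteq K$ with $[q]=[B]$, and then $A\subseteq B$ with $[p]=[A]$. By
\eqref{eq:round},
\[
x\leq N[A]\leq N[B]\leq y.\qedhere
\]
\end{proof}

\subsection{The converse}

For the other implication we must turn inequalities between measures into an
inequality in $S(G)$. As explained in the introduction, the method is standard.

\begin{lem}\label{Lem:HB}
Let $A,B\subseteq X$ be non-empty compact open sets with $\mu(A)<\mu(B)$ for
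all $\mu\in\M$. Then $(n+1)[A]\leq n[B]$ for some $n\in\N$.
\end{lem}

\begin{proof}
Let $W\subseteq C_c(X,\R)$ be the linear span of the functions
$1_{r(V)}-1_{s(V)}$, where $V$ runs over the compact open bisections. For
$h\in C_c(X,\R)$ put
\[
\rho(h)=\inf\{t\in\R : h\leq t1_B+w\text{ for some }w\in W\}.
\]
Every $h$ lies below an element of $C_c(X,\Z)^+$, so $\rho(h)<\infty$ by
Lemma~\ref{Lem:Minimal}(1). Clearly $\rho$ is subadditive, and
$\rho(ch)=c\rho(h)$ for $c>0$.

We claim that $\rho(1_A)<1$. Otherwise $1\leq\rho(h)+\rho(1_A-h)$ for every
$h$, so $\rho$ is real-valued. The Hahn--Banach theorem then gives a linear
functional $\varphi\leq\rho$ with $\varphi(1_A)=\rho(1_A)$. If $h\geq0$ or
$h\in W$, then $\rho(-h)\leq0$, and so $\varphi(h)\geq0$. Hence $\varphi$ is
positive and vanishes on $W$. By the Riesz representation theorem, $\varphi$ is
integration against a Radon measure $\mu$. We have $\mu(s(V))=\mu(r(V))$ for
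compact open bisections $V$, and hence for all open bisections by inner
regularity on open sets. Since $\mu(B)\leq\rho(1_B)\leq1\leq\mu(A)<\infty$, the
measure $\mu$ lies in $\M$ and contradicts the hypothesis.

So there are a rational $t\in(0,1)$, finitely many compact open bisections
$V_i$ and real numbers $c_i$ with
\[
1_A\leq t1_B+\sum_ic_i\,(1_{r(V_i)}-1_{s(V_i)}).
\]
This is a finite system of linear inequalities in the $c_i$ with rational
coefficients, so we may take the $c_i$ rational. Inverting some of the $V_i$,
we may also take $c_i\geq0$. Clearing denominators gives integers $0<k<l$ and
functions $f\sim g$ with $l1_A+f\leq k1_B+g$. For $z=[f]=[g]$ we obtain
$l[A]+z\leq k[B]+z$, and by induction
\[
jl[A]+z\leq jk[B]+z\qquad\text{for all }j\geq1.
\]
Choose $m$ with $z\leq m[B]$, and put $j=m+1$ and $n=jk+m$. Then
$n+1=j(k+1)\leq jl$, so $(n+1)[A]\leq jk[B]+z\leq n[B]$.
\end{proof}

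Both results from the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{Prop:Main}. Assume (2),
and let $A,B$ be non-empty compact open sets with $\mu(A)<\mu(B)$ for all
$\mu\in\M$. Lemma~\ref{Lem:HB} and almost unperforation give $[A]\leq[B]$, that
is, $A\precsim B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:B}]
The groupoid $G\times\mathcal R_m$ is minimal and ample. Each of its compact
open bisections is a disjoint union of sets $V_{ij}\times\{(i,j)\}$, with
$V_{ij}$ a compact open bisection of $G$. Hence $f\mapsto\sum_if(\cdot,i)$
induces an isomorphism $S(G\times\mathcal R_m)\to S(G)$, whose inverse places a
function on $X\times\{1\}$. Now apply Theorem~\ref{Thm:A} to $G$ and to
$G\times\mathcal R_m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBL}
P.~Ara, C.~B\"onicke, J.~Bosa and K.~Li,
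\emph{The type semigroup, comparison and almost finiteness for ample
groupoids}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 361--400.
Numbering refers to the preprint arXiv:2001.00376.

\bibitem{AGPT}
P.~Ara, K.~R. Goodearl, E.~Pardo and D.~V. Tyukavkin,
\emph{$K$-theoretically simple von Neumann regular rings},
J. Algebra \textbf{174} (1995), 659--677.

\bibitem{BP}
P.~Boldrini and A.~Prasad,
\emph{Topologically free minimal actions without dynamical comparison},
arXiv:2607.01896.

\bibitem{BL}
C.~B\"onicke and K.~Li,
\emph{Ideal structure and pure infiniteness of ample groupoid
$\mathrm C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020),
34--63.

\bibitem{DZ}
T.~Downarowicz and G.~Zhang,
\emph{The comparison property of amenable groups}, arXiv:1712.05129.

\bibitem{ET}
G.~Elek and \'A.~Tim\'ar,
\emph{The almost finite--purely infinite dichotomy for minimal amenable ample
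groupoids}, arXiv:2610.06713.

\bibitem{GL}
E.~Glasner and C.~Liu,
\emph{Comparison and almost finiteness for actions of amenable groups},
arXiv:2609.23702.

\bibitem{GH}
K.~R. Goodearl and D.~Handelman,
\emph{Rank functions and $K_0$ of regular rings},
J. Pure Appl. Algebra \textbf{7} (1976), 195--216.

\bibitem{Kerr}
D.~Kerr,
\emph{Dimension, comparison, and almost finiteness},
J. Eur. Math. Soc. \textbf{22} (2020), 3697--3745.

\bibitem{LMW}
C.~Liu, X.~Ma and J.~Wu,
\emph{Groupoid strict comparison for ample groupoids: fiberwise
supramenability and topological amenability}, arXiv:2610.08511.

\bibitem{Ma}
X.~Ma,
\emph{A generalized type semigroup and dynamical comparison},
arXiv:1902.06046.

\bibitem{Mel}
J.~Melleray,
\emph{Clopen type semigroups of actions on $0$-dimensional compact spaces},
arXiv:2210.13203.

\bibitem{OPR}
E.~Ortega, F.~Perera and M.~R\o rdam,
\emph{The corona factorization property, stability, and the Cuntz semigroup of
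a $\mathrm C^*$-algebra}, Int. Math. Res. Not. IMRN (2012), 34--66.

\bibitem{PR}
F.~Perera and M.~R\o rdam,
\emph{AF-embeddings into $\mathrm C^*$-algebras of real rank zero},
J. Funct. Anal. \textbf{217} (2004), 142--170.

\bibitem{RS}
T.~Rainone and A.~Sims,
\emph{A dichotomy for groupoid $\mathrm C^*$-algebras},
Ergodic Theory Dynam. Systems \textbf{40} (2020), 521--563.

\bibitem{Ror}
M.~R\o rdam,
\emph{The stable and the real rank of $\mathcal Z$-absorbing
$\mathrm C^*$-algebras}, Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem{Weh}
F.~Wehrung,
\emph{Refinement monoids, equidecomposability types, and Boolean inverse
semigroups}, Lecture Notes in Math. 2188, Springer, 2017.

\end{thebibliography}

\end{document}
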